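# Optimal Enhancement of Many-Body Chaos by Two Arbitrarily Cold Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system in equilibrium with an environment at temperature $T$ has a quantum Lyapunov exponent of at most $2\pi T$. A second environment can raise the exponent, an effect recently attributed to entropy injection on the basis of a Brownian model without energy conservation. We determine how large the enhancement can be when energy is conserved and the only drive is a temperature difference. For any two temperatures $T_1<T_2$, we construct couplings under which the complex SYK model has an exact infinite-temperature steady state, the only stationary solution of its large-$N$ equations. For every interaction order $q\ge4$, the Lyapunov exponent is then bounded below by a multiple of the interaction strength that does not depend on $T_1$ or $T_2$. It can therefore exceed the chaos bound of the hotter environment by an arbitrarily large factor. We also derive a ceiling for all linearly coupled free-fermion environments. Our construction comes within a factor $\sqrt6$ of this ceiling for every $q$, and approaches it at large $q$. The enhancement can occur while the system loses entropy, and at arbitrarily small entropy production.

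***Introduction.—*** Interactions spread a local operator over more and more degrees of freedom. With all-to-all couplings the spreading is exponential in time [1,2]. Its rate is the quantum Lyapunov exponent $\varkappa$, which is read off from out-of-time-ordered correlators (OTOCs). In a Gibbs state at temperature $T$, with scrambling parametrically slower than local relaxation, the exponent obeys the chaos bound $\varkappa\le2\pi T$ [3]. A cold system thus scrambles slowly, however strong its interactions are.

An environment usually slows scrambling further and can stop it [4,5], although memory effects weaken this suppression [6]. Several exceptions are now known. Liu, Zheng and García-García found numerically that monitoring enhances chaos in a Sachdev-Ye-Kitaev (SYK) model attached to a cold bath [7]. Nonlinearly coupled Markovian baths and lossy cavities can also speed up scrambling [8]. Zhang, Zhou and Zhang solved a Brownian SYK model with two environments and proposed entropy injection as the general mechanism of enhancement [9]. Their model has no conserved energy, and its environments differ only in particle density, so the case of heat flow was argued but not derived. In all these examples, white noise or a Markovian bath acts on the system. Time-independent SYK models between two thermal baths have been studied mainly for their transport properties [10].

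In this work, we treat the heat-driven case with a time-independent Hamiltonian and find the optimal enhancement. An arbitrarily small temperature difference between two arbitrarily cold environments is enough to sustain chaos at a rate set by the interactions alone. The heating mechanism is familiar from masers, reversible thermoelectric filters and virtual temperatures [11]. We turn it into an exact steady state of an interacting system at finite coupling, prove that this state is unique at large $N$, and bound its Lyapunov exponent from both sides. We also show that entropy injection is not necessary for the enhancement.

***Setup.—*** The system $S$ is the complex SYK model [2,12] of $N$ fermions with $q=2p\ge4$,

$$
H_S=\sum_{\substack{i_1<\dots<i_p\\ j_1<\dots<j_p}}J_{i_1\dots i_p;j_1\dots j_p}\,c^\dagger_{i_1}\cdots c^\dagger_{i_p}c_{j_p}\cdots c_{j_1}. \tag{1}
$$

The couplings are static, Hermitian and Gaussian, with zero mean and variance $J^2p!(p-1)!/N^{q-1}$. At density $f$ the natural energy scale is

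$$J_f=J[f(1-f)]^{(q-2)/4}.$$

Each fermion tunnels into its own channel of two free-fermion environments $E_1$ and $E_2$,

$$
H_r=\sum_i\int d\omega\Big[\omega\,\xi^\dagger_{ri\omega}\xi_{ri\omega}+\sqrt{A_r(\omega)/2\pi}\,\big(c_i^\dagger\xi_{ri\omega}+\text{h.c.}\big)\Big],\qquad r=1,2. \tag{2}
$$

Both environments are thermal at zero chemical potential, with occupations $n_r(\omega)=1/(e^{\omega/T_r}+1)$ and $0<T_1<T_2$. We write

$$A=A_1+A_2,\qquad b(t)=\int\frac{d\omega}{2\pi}A(\omega)e^{-i\omega t},\qquad V^2=b(0),$$

so that $V$ is the total coupling strength. As in Ref. [9], the system first equilibrates with $E_1$, and $E_2$ is attached afterwards. Before $E_2$ is attached, the exponent is $\varkappa_0\le2\pi T_1$.

Choose a target density $0<f<1/2$ and let $\alpha=\ln[(1-f)/f]$. In the window $\alpha T_1<\omega<\alpha T_2$ we have $n_1<f<n_2$. Let $A_1$ be any bounded function that is positive on an open interval $I$ and zero elsewhere, with the closure of $I$ inside this window. We couple the second environment through

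$$
A_2(\omega)=A_1(\omega)\,\frac{f-n_1(\omega)}{n_2(\omega)-f}. \tag{3}
$$

Such couplings exist for all $T_1<T_2$ and all $V>0$. Conversely, a given $E_1$ with a band $(\omega_-,\omega_+)$ above the Fermi level fits into such a window whenever $T_2>T_1\omega_+/\omega_-$.

***Steady state and relaxation.—*** We apply the standard rotation of two leads into one coupled and one decoupled channel [13], separately at each frequency. Only

$$\chi_{i\omega}=\big(\sqrt{A_1}\,\xi_{1i\omega}+\sqrt{A_2}\,\xi_{2i\omega}\big)/\sqrt A$$

couples to $S$. The orthogonal combination evolves freely and never enters $c_i(t)$. The state of the $\chi$ modes is Gaussian, and by Eq. (3) its occupation is

$$
\bar n(\omega)=\frac{A_1n_1+A_2n_2}{A}=f\qquad(\omega\in I). \tag{4}
$$

Let $Q_S$ and $Q_\chi$ be the particle numbers of $S$ and of the $\chi$ modes. If $S$ is in the state $\rho_f\propto e^{-\alpha Q_S}$, the joint state is $\propto e^{-\alpha(Q_S+Q_\chi)}$. It is invariant because the Hamiltonian conserves $Q_S+Q_\chi$. Hence **$\rho_f$ is an exact steady state, at infinite temperature and density $f$**. All correlators of $S$, including OTOCs, equal those produced by one infinite-temperature environment. This holds for every $N$, every $V$ and every number-conserving $H_S$.

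The heating is consistent with the second law. A particle that enters from $E_2$ at energy $\omega_2$ and leaves to $E_1$ at energy $\omega_1<\omega_2$ deposits the difference in $S$. The environments gain entropy as long as $\omega_1/T_1>\omega_2/T_2$, whatever the temperature of $S$.

To see that there is no other steady state, we take $N\to\infty$. We use the positive conventions $G^>(t)=\langle c_i(t)c_i^\dagger\rangle$ and $G^<(t)=\langle c_i^\dagger c_i(t)\rangle$, with $G(t)=\int\frac{d\omega}{2\pi}G(\omega)e^{-i\omega t}$. The stationary Schwinger-Dyson equations are

$$
\begin{aligned}
G^\gtrless(\omega)&=|G^R(\omega)|^2\,\Sigma^\gtrless(\omega),\qquad \Sigma^\gtrless=\Sigma_J^\gtrless+\Sigma_E^\gtrless,\\
\Sigma_J^\gtrless(t)&=J^2G^\gtrless(t)^pG^\lessgtr(-t)^{p-1},\qquad
\Sigma^>_E(\omega)=A(1-\bar n),\qquad \Sigma^<_E(\omega)=A\bar n .
\end{aligned} \tag{5}
$$

Here $G^R(z)=1/[z-\Sigma^R(z)]$. The functions $G^R$ and $\Sigma^R$ are the Stieltjes transforms of $\rho=G^>+G^<$ and $\Gamma=\Sigma^>+\Sigma^<$, for example $G^R(z)=\int\frac{d\omega}{2\pi}\frac{\rho(\omega)}{z-\omega}$.

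In Sec. A of the Supplementary Material we prove that, for every $V>0$, Eqs. (4) and (5) have exactly one solution with nonnegative integrable $G^\gtrless(\omega)$. It is $G^>(t)=(1-f)a(t)$ and $G^<(t)=fa(t)$, where $a(0)=1$ and

$$
\dot a(t)=-\int_0^t M(t-t')\,a(t')\,dt',\qquad M=J_f^2|a|^{q-2}a+b. \tag{6}
$$

The approach to this state is explicit in the golden-rule limit $V\to0$, where $S$ stays in internal equilibrium. Its occupation is $n=1/(e^{\ell}+1)$ with $\ell=\beta(\omega-\mu)$ and slowly varying $\beta,\mu$. The density $\nu$ and energy $e$ per fermion obey $(\dot\nu,\dot e)=\int\frac{d\omega}{2\pi}(1,\omega)A\rho\,(f-n)$. The entropy per fermion satisfies $ds=\beta(de-\mu\,d\nu)$, so

$$
\frac{d}{dt}(s-\alpha\nu)=\int\frac{d\omega}{2\pi}A\rho\,(\ell-\alpha)(f-n)\ge0 . \tag{7}
$$

The right side vanishes only at $\beta=0$ and $\nu=f$, where $s-\alpha\nu$ is maximal. The system therefore relaxes to $\rho_f$.

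Near this point, write $\ell-\alpha=x_0+x_1\omega$. The Jacobian of $(\dot\nu,\dot e)$ with respect to $(x_0,x_1)$ is $f(1-f)\int\frac{d\omega}{2\pi}A\rho\,\omega^{j+k}$ with $j,k\in\{0,1\}$, which is positive definite. In this limit, a small error in Eq. (3) thus shifts the steady state only slightly.

***Many-body chaos.—*** We consider the steady-state OTOC $\langle\{c_j^\dagger(0),c_k(t)\}\{c_j(0),c_k^\dagger(t)\}\rangle$ of Ref. [9]. At large $N$ its growth rate $\varkappa$ is fixed by a ladder equation on the doubled Keldysh contour [14], given in Sec. B. There we show that the ladder kernel of our steady state can be made self-adjoint. A variational estimate then gives $\varkappa\ge\lambda$ for every $\lambda>0$ that satisfies

$$
(q-2)J_f^2\int dt\,|a(t)|^qe^{-\lambda|t|}\ \ge\ \lambda+\int dt\,a(t)^*b(t)\,e^{-\lambda|t|}. \tag{8}
$$

The left side describes operator growth, and the last term describes leakage into the environments. As a check, take $q=4$ and the Brownian limit $J_f^2|a|^2\to\tilde\gamma_0\delta(t)$, $b\to(\gamma_1+\gamma_2)\delta(t)$. Equality in Eq. (8) then gives $\lambda=2\tilde\gamma_0-\gamma_1-\gamma_2$, the exponent of Ref. [9].

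Evaluating Eq. (8) for the static model, and bounding the norm of the kernel, gives our first main result. **For every even $q\ge4$, all $0<T_1<T_2$ and all $0<V\le J_f/5$,**

$$
\boxed{\ \sqrt{q-2}\;J_f\ \le\ \varkappa\ \le\ 2\sqrt{q-1}\;J_f\ } \tag{9}
$$

Neither bound involves the temperatures. Each environment alone would give $\varkappa\le2\pi T_r$. Together they give

$$\frac{\varkappa}{2\pi T_2}\ge\frac{\sqrt{q-2}\,J_f}{2\pi T_2},$$

which diverges as the environments are cooled. For example, $q=4$, $f=0.15$ and $V\le J/15$ give $\varkappa>J/2$. At $T_2=10^{-3}J$ this is at least 80 times the chaos bound of the hotter environment. There is no conflict with Ref. [3], because the full system carries a heat current and is not in a Gibbs state.

***Optimal enhancement.—*** The upper bound in Eq. (9) does not use Eq. (3). It holds for every stationary state of density $f$, with any number of environments of the form (2), any occupation functions and any coupling strength. It is the open-system counterpart of bounds known for isolated SYK models [15]. For every $q$, no such environments can therefore beat our construction by more than a factor $2\sqrt{(q-1)/(q-2)}\le\sqrt6$ at the same density.

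At large $q$ the gap closes. We hold fixed $\mathcal J^2=qJ_f^2/2$ and

$$B(t)=\frac q2\left[\frac{\Sigma_E^>(t)}{1-f}+\frac{\Sigma_E^<(-t)}{f}\right].$$

To leading order, Eq. (5) and the ladder equation become

$$
g''=-2\mathcal J^2e^{g}-B(t),\qquad u''+2\mathcal J^2e^gu=\tfrac14\varkappa^2u, \tag{10}
$$

where $g$ describes the two-point functions and $u$ is the growing mode. For general environments $g$ is complex, and we have no closed-form solution. However, both $e^g$ and $B$ have nonnegative Fourier transforms. We show in Sec. B that this alone implies $\varkappa\le2\mathcal J$, the value for the isolated model at infinite temperature. A matching estimate for our steady state gives the second main result, valid at leading order in $1/q$:

$$
\boxed{\ \varkappa^2\le2qJ_f^2\ \ \text{for all environments (2)},\qquad \varkappa^2\ge q\,(2J_f^2-V^2)\ \ \text{for the couplings (3)}\ } \tag{11}
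$$

The optimum at density $f$ is thus exactly $\sqrt{2q}\,J_f$. Two thermal environments approach it as $V\to0$, at any pair of distinct temperatures. Taking $f\to1/2$ approaches the optimum over all densities.

***Enhancement without entropy injection.—*** The exact steady state lets us test the mechanism proposed in Ref. [9]. Take $q=4$, $f=0.15$, $T_2\ll J$ and $V\to0$. Before $E_2$ is attached, the system is half filled, and its entropy per fermion is at least the residual value $s_0\approx0.465$ [12]. Afterwards the entropy is exactly $-f\ln f-(1-f)\ln(1-f)\approx0.423$. The exponent rises from at most $2\pi T_1$ to more than $J/2$ while the entropy of the system *falls*. A net injection of entropy is therefore not necessary for enhancement.

A large entropy production is not necessary either. The energy current out of $E_r$ per fermion is $\int\frac{d\omega}{2\pi}\omega A_r\rho\,(n_r-f)$ [13]. As shown in Sec. A, the steady entropy production rate per fermion then obeys

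$$
\sigma\le\frac{\alpha^3(T_2^3-T_1^3)}{24\pi}\Big(\frac1{T_1}-\frac1{T_2}\Big)^2 . \tag{12}
$$

This vanishes as $(T_2-T_1)^3$, while Eq. (9) stays unchanged.

***Discussions.—*** We have extended environment-enhanced chaos to heat transfer in an energy-conserving model and determined its limit. The density fixes the ceiling on the exponent, and any temperature difference suffices to come close to it. Once the couplings are optimized, the attainable exponent is discontinuous at zero bias. It is at most $2\pi T_1$ for $T_2=T_1$, and of order $J_f$ for every $T_2>T_1$. The practical costs are energy-selective couplings and slow heating, since the Jacobian below Eq. (7) becomes singular as the band narrows.

Three questions remain open. First, at finite $V$ we have proved that the stationary solution is unique, but convergence to it is derived only in the golden-rule limit. Second, the exact optimum at finite $q$ is known only to within the range in Eq. (9). Third, our construction relies on particle-number conservation. We do not know whether the hottest environment bounds the exponent of the Majorana SYK model at strong coupling.

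---

# Supplementary Material

Section A proves existence and uniqueness of the large-$N$ steady state and bounds its entropy production. Section B derives the ladder equation and the bounds (8), (9) and (11). A function of time is called *positive definite* if it is the Fourier transform of a finite positive measure. Products and complex conjugates of such functions are again positive definite.

## A. Steady state

### Existence

Inserting $G^>=(1-f)a$ and $G^<=fa$ into Eq. (5), with $\bar n=f$, gives $\Sigma^>=(1-f)M$ and $\Sigma^<=fM$. In the time domain, the relation $G^R=1/(z-\Sigma^R)$ is then Eq. (6).

Let $\mathcal C$ be the set of positive-definite functions with $a(0)=1$, so that $|a|\le1$. For $a\in\mathcal C$, the function $M=J_f^2a^p(a^*)^{p-1}+b$ is positive definite. Hence $1/(z-\Sigma^R)$ is the Stieltjes transform of a probability measure. Call its Fourier transform $\Phi[a]\in\mathcal C$.

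The identity $G_1^R-G_2^R=G_1^R(\Sigma_1^R-\Sigma_2^R)G_2^R$ and the bound $|\Phi|\le1$ give, for $t>0$,

$$
|\Phi[a_1]-\Phi[a_2]|(t)\le(q-1)J_f^2\int_0^t(t-t')\,|a_1-a_2|(t')\,dt'. \tag{S1}
$$

So $\Phi$ is a contraction in the norm $\sup_te^{-\eta|t|}|a(t)|$ when $\eta^2>(q-1)J_f^2$. The set $\mathcal C$ is complete in this norm, so Eq. (6) has exactly one solution in $\mathcal C$.

It remains to show that the spectral measure has no singular part. The boundary values of $\Sigma^R$ are finite almost everywhere (a.e.). The absolutely continuous parts therefore satisfy $\rho_{\rm ac}=|G^R|^2\Gamma_{\rm ac}$ with $|G^R|>0$ a.e. Since $\Gamma\ge A$, we have $\rho_{\rm ac}>0$ a.e. on $I_0=I$.

Suppose $\rho_{\rm ac}>0$ a.e. on an open interval $I_k$. Up to a positive constant, $\Gamma$ is bounded below by the convolution of $p$ copies of $\min(\rho_{\rm ac},1)$ with $p-1$ reflected copies. This convolution is continuous and positive on

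$$I_{k+1}=pI_k-(p-1)I_k,$$

an interval with the same centre and $q-1$ times the length. Hence $\rho_{\rm ac}>0$ a.e. on $I_{k+1}$. By induction, $\Gamma$ is locally bounded below on the whole line.

Since $|G^R|\le1/|\mathrm{Im}\,\Sigma^R|$, the function $G^R$ is locally bounded up to the real axis. Thus $\rho$ has a density, and $a$ solves Eq. (5). By the Riemann-Lebesgue lemma, $a(t)\to0$ as $|t|\to\infty$.

### Uniqueness

We use Boltzmann's H-theorem argument. Assume that $\bar\ell=\ln[(1-\bar n)/\bar n]$ is an affine function of $\omega$ on $I$, and extend it affinely to all $\omega$. This covers Eq. (4), where $\bar\ell=\alpha$, and a single thermal environment, where $\bar\ell=\omega/T_r$.

Take any solution of Eq. (5) with nonnegative integrable $G^\gtrless(\omega)$. The induction above, applied to $G^>$ and $G^<$ together, shows that both are positive a.e. Define

$$\ell=\ln(G^>/G^<),\qquad n=G^</\rho,\qquad \phi=\ell-\bar\ell,$$

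and $C_X=\Sigma_X^>G^<-\Sigma_X^<G^>$ for $X=J,E$. The first line of Eq. (5) gives

$$
C_J+C_E=0,\qquad \Sigma^>G^<=\Sigma^<G^>=n(1-n)\rho\Gamma. \tag{S2}
$$

We first check integrability. From $|G^R|\le2/\Gamma$ we get $\rho\Gamma\le4$, and so $\rho\Gamma\le2\sqrt{\rho\Gamma}$. The large-$z$ expansion of $G^R$ gives the sum rule $\int\omega^2\rho=\int\Gamma<\infty$. The Cauchy-Schwarz inequality then gives $\int(1+|\omega|)\rho\Gamma<\infty$. Since $|\ell|\,n(1-n)\le1$, all four products $\phi\,\Sigma_X^\gtrless G^\lessgtr$ are integrable.

The environment term has a definite sign:

$$
\phi\,C_E=A\bar nG^<\,(\ell-\bar\ell)\big(e^{\bar\ell}-e^{\ell}\big)\le0 . \tag{S3}
$$

For the interaction term, define

$$d\Pi=2\pi\,\delta\Big(\sum_k\omega_k-\sum_k\omega_k'\Big)\prod_{k=1}^p\frac{d\omega_k\,d\omega'_k}{(2\pi)^2},\qquad \Lambda=\sum_k\ell(\omega_k),\qquad \Lambda'=\sum_k\ell(\omega_k').$$

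We write $\Sigma_J^\gtrless$ as convolutions and symmetrize over all $q$ frequencies. The affine function $\bar\ell$ drops out because of the delta function, leaving

$$
\int\frac{d\omega}{2\pi}\phi\,C_J=\frac{J^2}{q}\int d\Pi\,(\Lambda'-\Lambda)\big(e^{\Lambda}-e^{\Lambda'}\big)\prod_kG^<(\omega_k)G^<(\omega'_k)\le0 . \tag{S4}
$$

By Eq. (S2) the two contributions sum to zero, so each vanishes. Equation (S3) gives $\phi=0$ a.e. on $I$. Equation (S4) gives $\sum_k\phi(\omega_k)=\sum_k\phi(\omega_k')$ for $d\Pi$-almost all frequencies. If $\phi=0$ a.e. on $I_k$, placing all frequencies but one in $I_k$ shows that $\phi=0$ a.e. on $I_{k+1}$. Hence $\ell=\bar\ell$ a.e. on the whole line.

For Eq. (4) this means $G^<=f\rho$ and $G^>=(1-f)\rho$. The solution is therefore the unique one constructed above.

### Entropy production

By Eq. (3), the two energy currents are opposite, so

$$
\sigma=\Big(\frac1{T_1}-\frac1{T_2}\Big)\int_I\frac{d\omega}{2\pi}\,\omega\,A\rho\,\frac{(f-n_1)(n_2-f)}{n_2-n_1}. \tag{S5}
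$$

We have $A\rho\le\Gamma\rho\le4$. The last fraction is at most $(n_2-n_1)/4$, which is at most $\omega(1/T_1-1/T_2)/16$. Extending the integral to the window $(\alpha T_1,\alpha T_2)$ gives Eq. (12).

## B. Out-of-time-ordered correlation functions

### Ladder equation and general ceiling

Consider any stationary state of density $0<f<1$, with arbitrary environments of the form (2). Let $a_+=G^>/(1-f)$ and $a_-=G^</f$. Both are positive definite, with $|a_\pm(t)|\le1$ and $a_\pm(-t)=a_\pm(t)^*$.

On the doubled Keldysh contour, the Green's functions that connect the two folds obey $G^\gtrless=G^R\circ\Sigma^\gtrless\circ G^A$ with the self-energies of Eq. (5). The operators inserted at time zero perturb only these components [9,14]. The environment self-energy is unperturbed, because the environments are free. We insert

$$\delta G^>=(1-f)\,e^{\lambda(t_1+t_2)/2}u_+(t_{12}),\qquad \delta G^<=f\,e^{\lambda(t_1+t_2)/2}u_-(t_{12})$$

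and linearize. The result is

$$
\begin{aligned}
u_\pm(\omega)&=D_\lambda(\omega)\,(Ru)_\pm(\omega),\qquad D_\lambda(\omega)=|G^R(\omega+i\lambda/2)|^2,\\
(Ru)_\pm(t)&=J_f^2\Big[p\,(a_\pm a_\mp^*)^{p-1}u_\pm(t)+(p-1)\,a_\pm^p(a_\mp^*)^{p-2}u_\mp(-t)\Big].
\end{aligned} \tag{S6}
$$

The Lyapunov exponent $\varkappa$ is the largest $\lambda>0$ for which Eq. (S6) has a nonzero square-integrable solution. In a Gibbs state, an imaginary shift of the relative time turns Eq. (S6) into the regularized ladder equation, to which the bound of Ref. [3] applies.

Since $|a_\pm|\le1$, we have $\|R\|\le(q-1)J_f^2$. Since $G^R$ is the Stieltjes transform of a probability measure, $D_\lambda\le4/\lambda^2$. A nonzero solution thus requires $1\le4(q-1)J_f^2/\lambda^2$. This is the upper bound in Eq. (9).

### Lower bound at finite $q$

In our steady state $a_+=a_-=a$. We restrict to $u_+=u_-=u$ with $u(-t)=u(t)^*$. These functions form a real Hilbert space with the product $\langle v,u\rangle=\int v^*u\,dt$. On this space

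$$
Ru=J_f^2\big[p\,|a|^{q-2}u+(p-1)|a|^{q-4}a^2u^*\big] \tag{S7}
$$

is symmetric. The operator $K_\lambda=D_\lambda^{1/2}RD_\lambda^{1/2}$ is therefore self-adjoint. It is compact because $a(t)$ and $D_\lambda(\omega)$ both vanish at infinity.

Its top eigenvalue $k(\lambda)$ is continuous for $\lambda>0$ and tends to zero as $\lambda\to\infty$. If $k(\lambda)\ge1$, then $k=1$ at some $\lambda'\ge\lambda$. Equation (S6) has a solution there, so $\varkappa\ge\lambda$.

We use the variational principle $k(\lambda)\ge\langle u,Ru\rangle/\langle u,D_\lambda^{-1}u\rangle$ with the trial function $u=a(t)e^{-\lambda|t|/2}$. Equation (S7) gives

$$
\langle u,Ru\rangle=(q-1)J_f^2\int dt\,|a|^qe^{-\lambda|t|}. \tag{S8}
$$

With $z=\omega+i\lambda/2$, the Fourier transform of $u$ is

$$-2\,\mathrm{Im}\,G^R(z)=D_\lambda(\omega)\,[\lambda-2\,\mathrm{Im}\,\Sigma^R(z)].$$

In the time domain this says $D_\lambda^{-1}u=\lambda\,\delta(t)+M(t)e^{-\lambda|t|/2}$. Hence

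$$
\langle u,D_\lambda^{-1}u\rangle=\lambda+\int dt\,\big(J_f^2|a|^q+a^*b\big)e^{-\lambda|t|}. \tag{S9}
$$

Comparing Eqs. (S8) and (S9) proves the criterion (8).

We now verify Eq. (8) for $\lambda=\sqrt{q-2}\,J_f$. Let $r^2=1+V^2/J_f^2\le1.04$, and divide both sides of Eq. (8) by $\lambda$. Since $|a^*b|\le V^2$ and $q\ge4$, the right side becomes at most

$$1+2V^2/\lambda^2\le r^2.$$

The left side becomes $\int dx\,|a(x/\lambda)|^qe^{-|x|}$. The spectral function has mean zero and variance $M(0)=r^2J_f^2$. The Mandelstam-Tamm inequality [16] therefore gives $|a(t)|\ge\cos(rJ_ft)$ for $rJ_f|t|\le\pi/2$.

The function $-(\ln\cos y)/y^2$ increases on $(0,\pi/2)$, and $q/(q-2)\le2$. It follows that $\cos^q(y/\sqrt{q-2})\ge\cos^4(y/\sqrt2)$ for $|y|\le\pi/\sqrt2$. Substituting $y=rx$ and using $r\ge1$, the left side is at least

$$
\frac2r\int_0^{\pi/\sqrt2}dy\,\cos^4\!\Big(\frac y{\sqrt2}\Big)e^{-y}=\frac1r\Big(\frac{10}9-\frac49e^{-\pi/\sqrt2}\Big)>\frac{1.062}{r}. \tag{S10}
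$$

Because $r^3\le1.04^{3/2}<1.061$, this exceeds $r^2$. The lower bound in Eq. (9) follows.

### Sharp ceiling at large $q$

We use the standard expansion $a_\pm=1+g_\pm/q$ [2,12], for arbitrary environments. All self-energies are $O(1/q)$, so $G^R(z)\to1/z$. Define $g=(g_++g_-^*)/2$, which satisfies $g(0)=0$ and $g(-t)=g(t)^*$. Then $a_+a_-^*$ raised to the power $p$ tends to $e^g$, so $e^g$ is positive definite. Equation (5) becomes

$$
-g_+''=2\mathcal J^2e^{g}+\frac{q\,\Sigma_E^>(t)}{1-f},\qquad -g_-''=2\mathcal J^2e^{g^*}+\frac{q\,\Sigma_E^<(t)}{f}. \tag{S11}
$$

Averaging the first equation with the conjugate of the second gives the first equation in (10). In Eq. (S6), $D_\lambda^{-1}\to\lambda^2/4-\partial_t^2$. Acting on either $u_+(t)$ or $u_-(-t)$, this operator gives $\mathcal J^2e^gu$, where $u=u_+(t)+u_-(-t)$. Adding the two equations gives the second equation in (10). If $u=0$, then $u_\pm=0$, so no solution is lost.

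Define real even functions $h$ and $h_B$, vanishing at $t=0$, by

$$h''=2\mathcal J^2\,\mathrm{Re}\,e^g,\qquad h_B''=\mathrm{Re}\,B.$$

Then $\mathrm{Re}\,g=-h-h_B$. Each of $h$ and $h_B$ is an integral of $(1-\cos\omega t)/\omega^2$ against a positive measure, so both are nonnegative. Consequently

$$
h\ge0,\qquad h''\le2\mathcal J^2e^{\mathrm{Re}\,g}\le2\mathcal J^2e^{-h}. \tag{S12}
$$

Consider $W=h'^2/2+2\mathcal J^2e^{-h}$, whose derivative is $W'=h'(h''-2\mathcal J^2e^{-h})$. Start at any $t$ and move in the direction in which $h$ decreases. By Eq. (S12), $W$ does not decrease along the way. We either reach a point with $h'=0$, or continue to infinity, where $\liminf|h'|=0$ because $h\ge0$. In both cases $W(t)\le2\mathcal J^2$. Together with Eq. (S12), this gives

$$
h'^2\le4\mathcal J^2(1-e^{-h}),\qquad h''+\tfrac12h'^2\le2\mathcal J^2. \tag{S13}
$$

Now multiply the second equation in (10) by $u^*$, integrate, and take the real part. Completing the square gives

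$$
\begin{aligned}
\frac{\varkappa^2}4\int|u|^2&=\int\big(h''|u|^2-|u'|^2\big)\\
&=\frac12\int\Big(h''+\frac12h'^2\Big)|u|^2-\int\Big|u'+\frac12h'u\Big|^2\ \le\ \mathcal J^2\int|u|^2 .
\end{aligned} \tag{S14}
$$

Thus $\varkappa^2\le4\mathcal J^2=2qJ_f^2$, which is the first part of Eq. (11).

### Attaining the ceiling

For the couplings (3) we have $a_+=a_-$, so $g$ is real and $B=q\,\mathrm{Re}\,b$. Since $|b|\le V^2$, we get $h_B\le qV^2t^2/2$. Integrating the first inequality in Eq. (S13) from $h(0)=0$ gives $e^{-h}\ge\mathrm{sech}^2(\mathcal Jt)$. Therefore

$$
e^g\ge\mathrm{sech}^2(\mathcal Jt)\,\big(1-qV^2t^2/2\big). \tag{S15}
$$

The second equation in (10) is now a real Schrödinger problem with ground-state energy $-\varkappa^2/4$. We take the trial function $u=\mathrm{sech}(\mathcal Jt)$ and use $\int\mathrm{sech}^2x\,dx=2$ and $\int x^2\,\mathrm{sech}^4x\,dx=(\pi^2-6)/9$. The result is

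$$
\varkappa^2\ge4\mathcal J^2-\frac{2(\pi^2-6)}9\,qV^2\ge q\,(2J_f^2-V^2), \tag{S16}
$$

which is the second part of Eq. (11).
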